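\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\ut}{\widetilde{u}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Equivariant versus ordinary unknotting]
{The Equivariant Unknotting Number Is Not Bounded by the Unknotting Number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
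Let $K$ be a knot with a strong inversion $\tau$. Write $u(K)$ for its unknotting number, and $\ut(K,\tau)$ for the least number of crossing changes in an unknotting that respects $\tau$. For each $k\geq1$ we exhibit a strongly invertible knot with
\[
   u(K_k)=k,
   \qquad
   \ut(K_k,\tau_k)=2k.
\]
Thus $\ut-u$ is unbounded, which is a strong form of a conjecture of Boyle and Chen. We then show that no function of $u$ bounds $\ut$: there are two-bridge knots of unknotting number one whose equivariant unknotting numbers grow linearly with the crossing number. Both lower bounds compare invariants of the quotient $\theta$-curve at two different primes.
\end{abstract}

\maketitle

\section{Introduction}

The unknotting number $u(K)$ of a knot $K\subset S^3$ is the least number of crossing changes that turn $K$ into the unknot. Its oldest lower bound, due to Wendt~\cite{Wendt}, comes from the homology of branched covers. When $K$ is symmetric, it is natural to ask how much more it costs to unknot $K$ without ever breaking the symmetry.

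Boyle and Chen~\cite{BC} studied this for a strong inversion $\tau$, that is, a half-turn of $S^3$ which preserves $K$ and reverses its orientation. Symmetric crossing changes come in three types. Type~A is a pair of crossing changes off the axis, while types~B and~C are single crossing changes on the axis. Allowing only one type gives invariants $\ut_A$, $\ut_B$ and $\ut_C$. Allowing all three, and counting every crossing change, gives the \emph{equivariant unknotting number} $\ut$. It is always finite, and
\[
   u(K)\leq\ut(K,\tau)\leq\ut_B(K,\tau).
\]
Boyle and Chen proved that $\ut_A-u$ is unbounded and that $\ut_C$ can be infinite. Results about a single type give no lower bound for $\ut$, since an efficient unknotting may mix the types. They also showed that $\ut$ is not subadditive, so that $\ut>u$ for some composite knots. Using involutive Khovanov homology, Kim~\cite{Kim} found five prime examples with $u=1<\ut$, one of them on the knot $7_7$. Floer-theoretic bounds were given by Xiao~\cite{Xiao} and Framba~\cite{Framba}. To our knowledge, no family with $\ut-u$ unbounded has appeared.

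We consider two questions. A positive answer to the first was conjectured in~\cite{BC}, and the second is its strengthening to unknottings that use all three types.
\begin{enumerate}
\item[(a)] Is $\ut_B(K,\tau)-u(K)$ unbounded?

\item[(b)] Is $\ut(K,\tau)-u(K)$ unbounded? If so, is $\ut(K,\tau)$ at least bounded by some function of $u(K)$?
\end{enumerate}
Our first theorem settles (a) and the first half of (b), with exact values.

\begin{theorem}\label{thm:main}
For each integer $k\geq1$, the connected sum $K_k$ of $k$ copies of the knot $7_7$ has a strong inversion $\tau_k$ such that
\[
   u(K_k)=k,
   \qquad
   \ut(K_k,\tau_k)=\ut_B(K_k,\tau_k)=2k.
\]
\end{theorem}

In these examples the ratio $\ut/u$ equals $2$. The second theorem answers the remaining half of (b) in the negative, already for prime knots of unknotting number one.

\begin{theorem}\label{thm:twobridge}
For $n\geq0$, let $P_n$ be the two-bridge knot with continued fraction
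\[
   [\,\underbrace{2,\dots,2}_{2n+1},1,1,1,\underbrace{2,\dots,2}_{2n+1}\,].
\]
Then $u(P_n)=1$, and $P_n$ has a strong inversion $\tau$ with
\[
   \frac{n-14}{30}\leq\ut(P_n,\tau)\leq2n+2.
\]
\end{theorem}

The idea behind Theorem~\ref{thm:main} comes from the work of Guo and Yan on equivariant Dehn surgery numbers~\cite{GY}. They split the number of components of a symmetric surgery link into two parts that do not depend on a coefficient field, and then estimate each part at its own prime. We split the number of symmetric crossing changes in the same way, and use the primes $3$ and $7$.

Theorem~\ref{thm:twobridge} needs signatures. The difficulty lies in the moves of type~C, because one such move can change the signature of a quotient knot by an arbitrary amount. We show that this large change is governed by a single twisting number, which is the same for Casson--Gordon invariants of order $2$ and of order $3$. It therefore cancels in a suitable combination of the invariants at these two primes.

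Section~2 collects definitions and standard facts. Section~3 constructs the knots $P_n$, the first of which is our building block. Section~4 proves the homological bound, and Section~5 deduces Theorem~\ref{thm:main}. Section~6 proves the signature bound, and Section~7 deduces Theorem~\ref{thm:twobridge}.

\section{Preliminaries}

We work in the smooth category. Let $(K,\tau)$ be a strongly invertible knot. The axis $O$ of $\tau$ is an unknot, and $K$ cuts it into two \emph{half-axes} $h_1$ and $h_2$. The quotient $S^3/\tau$ is a $3$-sphere, and we keep the names $O$, $h_1$, $h_2$ for the images there. The image of $K$ is an arc $\bar K$ with its ends on $O$. The graph $\bar K\cup O$ is the \emph{quotient $\theta$-curve}, and
\[
   q_1=\bar K\cup h_1,
   \qquad
   q_2=\bar K\cup h_2
\]
are the \emph{quotient knots}. The unknot has only one strong inversion up to equivalence, and its quotient $\theta$-curve is planar~\cite{Marumoto}. The trefoil also has only one~\cite{Sakuma}.

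Near a point of the axis we use coordinates $(\zeta,t)\in\C\times\R$ in which $\tau(\zeta,t)=(-\zeta,t)$. The quotient map is then $(\zeta,t)\mapsto(\zeta^2,t)$. The next two definitions are those of~\cite{BC}, written in these coordinates.

\begin{definition}
The \emph{equivariant crossing changes} are the following moves.
\begin{enumerate}
\item[(A)] Make two crossing changes that are exchanged by $\tau$, in disjoint balls missing the axis.
\item[(B)] In an invariant ball where $K$ consists of the two arcs $s\mapsto(\pm(s+i\varepsilon),s)$, change the sign of $\varepsilon$.
\item[(C)] In an invariant ball where $K$ consists of the two arcs $s\mapsto(s,\varepsilon)$ and $s\mapsto(is,-\varepsilon)$, change the sign of $\varepsilon$.
\end{enumerate}
In a move of type~C, the segment of the axis between the two arcs is an entire half-axis. We call it the \emph{short} half-axis, and it keeps its label after the move.
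\end{definition}

\begin{definition}
Consider the sequences of equivariant isotopies and equivariant crossing changes that take $K$ to the unknot. If such a sequence has $a$, $b$ and $c$ moves of types A, B and C, its \emph{length} is $2a+b+c$. The minimal length is $\ut(K,\tau)$. The minimal length of a sequence with $a=c=0$ is $\ut_B(K,\tau)$, taken to be infinite if there is none.
\end{definition}

A \emph{rational tangle replacement} exchanges one trivial two-string tangle in a ball for another with the same endpoints. The following description of the moves in the quotient also underlies the lower bounds of~\cite{BC}.

\begin{lemma}\label{lem:moves}
The three moves act on the quotient $\theta$-curve as follows.
\begin{enumerate}
\item A move of type~A changes a crossing of $\bar K$ with itself.
\item A move of type~B at a point of $h_j$ inserts two full twists between a strand of $\bar K$ and a strand of $h_j$.
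\item In the ball of a move of type~C, the $\theta$-curve consists of the axis and two horizontal rays that leave it in opposite directions. The move exchanges the heights of the rays.
\end{enumerate}
Hence a move of type~A changes each quotient knot by a rational tangle replacement. A move of type~B or~C changes one quotient knot in this way and preserves the other.
\end{lemma}

\begin{proof}
Part (1) is immediate. In type~B the quotient arc is $s\mapsto((s+i\varepsilon)^2,s)$. It winds once about the axis, in a direction determined by the sign of $\varepsilon$, which gives (2). In type~C the quotient arcs are $s\mapsto(s^2,\varepsilon)$ and $s\mapsto(-s^2,-\varepsilon)$, which gives (3).

In case (2), the ball meets $q_j$ in a trivial two-string tangle and meets the other quotient knot in one unknotted arc. In case (3), it meets the quotient knot containing the short half-axis in one unknotted arc, and meets the other in a trivial two-string tangle. These statements hold both before and after the move.
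\end{proof}

We shall also turn the $\theta$-curve into a link. The construction is a variant, in the quotient, of the butterfly link of Boyle and Issa~\cite{BI}.

\begin{definition}
Let $N\subset S^3/\tau$ be a thin tubular neighborhood of $O$ that meets $\bar K$ in two radial arcs. Delete these arcs from $\bar K$, and join the two new endpoints by an arc on $\partial N$ running monotonically along $h_i$. This gives a knot $J$ isotopic to $q_i$. The link $J\cup O$ is a \emph{resolution along $h_i$}. It is \emph{normalized} if $\lk(J,O)=0$.
\end{definition}

Two resolutions along $h_i$ differ by full twists between a strand of $J$ and a strand of $O$, all in one twist region. Each twist changes $\lk(J,O)$ by one, so each half-axis has exactly one normalized resolution.

For a knot $J$ and an odd prime $\ell$, let $\Sigma(J)$ be the double branched cover and put
\[
   d_\ell(J)=\dim H_1(\Sigma(J);\F_\ell).
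\]
This number is additive under connected sum.

\begin{lemma}\label{lem:tangle}
A rational tangle replacement changes $d_\ell$ by at most one. In particular, $u(J)\geq d_\ell(J)$.
\end{lemma}

\begin{proof}
A trivial two-string tangle is doubly covered by a solid torus. The two branched covers are therefore Dehn fillings of one manifold $X$, and the first homology of each is the quotient of $H_1(X;\F_\ell)$ by a single element.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\ell$ be an odd prime. The two eigenspaces of a lift of $\tau$ on $H_1(\Sigma(K);\F_\ell)$ are isomorphic to $H_1(\Sigma(q_1);\F_\ell)$ and $H_1(\Sigma(q_2);\F_\ell)$. Thus
\[
   d_\ell(K)=d_\ell(q_1)+d_\ell(q_2).
\]
\end{lemma}

\begin{proof}
The manifold $\Sigma(K)$ is the $(\Z/2)^2$-cover of $S^3/\tau$ branched along the $\theta$-curve. The three involutions in the covering group are the deck transformation $\iota$ of $\Sigma(K)\to S^3$ and the two lifts of $\tau$. Their quotients are $S^3$, $\Sigma(q_1)$ and $\Sigma(q_2)$. By transfer, the invariant subspace of each involution is the homology of its quotient. So $\iota$ acts as $-1$. The two lifts differ by $\iota$, and hence the invariant subspace of either is the $(-1)$-eigenspace of the other.
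\end{proof}

For two-bridge knots we follow~\cite[Chapter~12]{BZ}; mirror images will not matter. Let $\alpha$ and $\beta$ be the first two standard generators of the four-strand braid group. The \emph{plat closure} joins the ends $1,2$ and the ends $3,4$, both at the top and at the bottom. The \emph{nested closure} does the same at the top, but joins $2,3$ and $1,4$ at the bottom. The two-bridge knot with fraction
\[
   [a_1,\dots,a_m]=a_1+\cfrac{1}{a_2+\cfrac{1}{\ddots+\cfrac{1}{a_m}}}
\]
is obtained from $\beta^{a_1}\alpha^{-a_2}\beta^{a_3}\cdots$ by taking the plat closure if $m$ is odd and the nested closure if $m$ is even. If the fraction is $p/r$ in lowest terms, the double branched cover has first homology $\Z/p$, and $p/(p-r)$ describes the mirror image.

Finally we recall signatures. Let $L$ be an oriented link with Seifert matrix $V$, and let $\xi\neq1$ be a unit complex number. The Levine--Tristram signature $\sigma_\xi(L)$ is the signature of
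\[
   (1-\xi)V+(1-\bar\xi)V^{T}.
\]
It is additive under split union and connected sum, changes sign under mirroring, and is unchanged when all orientations are reversed. A band move compatible with the orientations changes it by at most $1$, since it adds at most one row and column to a suitable Seifert matrix; see~\cite{Tristram}. A crossing change consists of two such band moves.

\begin{theorem}[Casson--Gordon~{\cite[Section~2 and Lemma~3.1]{CG}}]\label{thm:CG}
Let $p$ be a prime and $\xi=e^{2\pi i/p}$. A closed oriented $3$-manifold $M$ with an epimorphism $\chi\colon H_1(M)\to\Z/p$ has a rational invariant $\sigma(M,\chi)$. With a suitable choice of overall sign, it has the following properties.
\begin{enumerate}
\item Let $W$ be a compact oriented cobordism from $M'$ to $M$ over which $\chi$ extends, where $M'$ may be empty. Then
\[
   \sigma(M,\chi)-\sigma(M',\chi)=\sign_\chi W-\sign W,
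\]
where $\sign_\chi W$ is the signature with coefficients twisted by $\xi^\chi$.
\item Let $M$ be $0$-surgery on an oriented link $L$ whose linking numbers vanish. If $\chi$ sends every meridian to $1$, then $\sigma(M,\chi)=\sigma_\xi(L)$.
\end{enumerate}
\end{theorem}

\section{The symmetric two-bridge block}

For $n\geq0$, put
\[
   w_n=(\beta^2\alpha^{-2})^n\beta^2\alpha^{-1},
   \qquad
   \bar w_n=\alpha^{-1}\beta^2(\alpha^{-2}\beta^2)^n.
\]
Thus $\bar w_n$ is $w_n$ read backwards, and $P_n$ is the plat closure of $w_n\,\beta\,\bar w_n$. The knot $P_0$ has fraction $21/8$; it is $7_7$.

Draw this plat near the $xz$-plane, with the strands running vertically at $x=1,2,3,4$ and with the central crossing on the $x$-axis. The half-turn
\[
   \tau(x,y,z)=(x,-y,-z)
\]
reverses the order of the letters of a braid word and preserves each letter. We may therefore arrange that it preserves $P_n$. The first and fourth strands meet the axis at $(1,0,0)$ and $(4,0,0)$, so $\tau$ is a strong inversion. The two middle strands cross the plane $z=0$ at points $(5/2,\pm\varepsilon,0)$ and are exchanged. Let $h_1$ be the bounded half-axis, and let $h_2$ be the one through $\infty$.

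\begin{proposition}\label{prop:upper}
For all $n\geq0$ we have $u(P_n)=1$, and $(P_n,\tau)$ is unknotted by $n+1$ moves of type~A. Moreover, $(P_0,\tau)$ is unknotted by two moves of type~B.
\end{proposition}

\begin{proof}
Let $\Delta=\alpha\beta\alpha=\beta\alpha\beta$, so that $\Delta\alpha=\beta\Delta$ and $\Delta\beta=\alpha\Delta$. Change the last letter of $w_n$ from $\alpha^{-1}$ to $\alpha$. Since $\beta^2\alpha\beta\alpha^{-1}=\beta\Delta\alpha^{-1}=\Delta$, the braid becomes
\[
   (\beta^2\alpha^{-2})^n\,\Delta\,\beta^2(\alpha^{-2}\beta^2)^n
   =(\beta^2\alpha^{-2})^n(\alpha^2\beta^{-2})^n\alpha^2\Delta
   =\alpha^3\beta\alpha.
\]
Powers of $\alpha$ at either end of a plat can be undone, so the closure is the unknot. The numerator of the fraction of $P_n$ exceeds $1$, so $P_n$ is knotted and $u(P_n)=1$. This is an instance of the cancellation described by Kanenobu and Murakami~\cite{KM}.

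Next, change one crossing in the first syllable $\beta^2$, together with its image under $\tau$. This move of type~A removes the first and last syllables. The powers of $\alpha$ that are now at the ends can be undone equivariantly. The result is $(P_{n-1},\tau)$ if $n\geq1$, and the unknot if $n=0$.

Changing the central crossing of $P_0$ is a move of type~B. It produces the plat closure of
\[
   \beta^2\alpha^{-1}\beta^{-1}\alpha^{-1}\beta^2=\beta\alpha^{-1}\beta,
\]
which is a trefoil. By uniqueness, its strong inversion is the one visible in the palindromic word $\beta\alpha^{-1}\beta$. Changing the central crossing of that word is again a move of type~B. It gives $\beta\alpha\beta=\alpha\beta\alpha$, whose plat closure is the unknot.
\end{proof}

\begin{lemma}\label{lem:quotient}
The quotient knot $q_2$ of $(P_n,\tau)$ is the two-bridge knot with fraction
\[
   x_n=[\,\underbrace{2,\dots,2}_{2n+1},1\,].
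\]
There is a resolution $J\cup O$ along $h_2$ in which $O$ is a meridian of $J$.
\end{lemma}

\begin{proof}
The quotient map is injective on the half-space $z>0$. It folds the sphere $\{z=0\}\cup\{\infty\}$ onto a disk $D$ bounded by $O$. The two points $(5/2,\pm\varepsilon,0)$ have the same image, so the arc $\bar P_n$ meets the interior of $D$ exactly once, transversely. Pushing $h_2$ into the half-space $z>0$ gives a resolution $J\cup O$ in which $J$ meets $D$ only at that point. Hence $O$ is a meridian of $J$.

The complement of a regular neighborhood of $D$ is a ball. It contains the upper half of the plat, with the ends $1$ and $4$ joined by the pushed-off copy of $h_2$. The neighborhood itself is a ball in which $J$ is one unknotted arc joining the two middle ends. This arc absorbs the upper half of the central crossing. So $J$ is the nested closure of $w_n$, which has fraction $x_n$.
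\end{proof}

\begin{corollary}\label{cor:block}
The quotient knots of $(P_0,\tau)$ satisfy
\[
   d_7(q_1)=1,
   \qquad
   d_3(q_2)=1.
\]
\end{corollary}

\begin{proof}
Since $x_0=3$, the knot $q_2$ is a trefoil. Thus $d_3(q_2)=1$ and $d_7(q_2)=0$. As $H_1(\Sigma(P_0))\cong\Z/21$, Lemma~\ref{lem:transfer} gives $d_7(q_1)=1$.
\end{proof}

\section{A homological lower bound}

The group $\Z/21$ is cyclic, as it must be for a knot of unknotting number one. By Corollary~\ref{cor:block}, however, a lift of $\tau$ acts on its two primary parts with opposite signs. An equivariant unknotting has to pay for the two signs separately. For a strongly invertible knot $(K,\tau)$, define
\[
   m_i(K,\tau)=\max_{\ell\text{ odd prime}}d_\ell(q_i),
   \qquad i=1,2.
\]
The following is the analogue for crossing changes of~\cite[Proposition~4.2]{GY}.

\begin{proposition}\label{prop:homological}
Every strongly invertible knot satisfies
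\[
   \ut(K,\tau)\geq m_1(K,\tau)+m_2(K,\tau).
\]
\end{proposition}

\begin{proof}
Take an equivariant unknotting sequence of length $r$. Following Lemma~\ref{lem:moves}, charge each move of type~A to both $q_1$ and $q_2$. Charge each move of type~B or~C to the one quotient knot in which it makes a tangle replacement. If $r_i$ moves are charged to $q_i$, then
\[
   r_1+r_2=r.
\]
The knot $q_i$ is unknotted by $r_i$ rational tangle replacements, so Lemma~\ref{lem:tangle} gives $d_\ell(q_i)\leq r_i$ for every odd prime $\ell$. The numbers $r_1$ and $r_2$ were defined without reference to $\ell$. We may therefore choose the best prime for each $i$ independently, and obtain $m_i(K,\tau)\leq r_i$. Adding these two inequalities completes the proof.
\end{proof}

\begin{remark}\label{rem:limit}
At any single prime, Lemmas~\ref{lem:tangle} and~\ref{lem:transfer} give
\[
   d_\ell(q_1)+d_\ell(q_2)=d_\ell(K)\leq u(K).
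\]
So two primes are needed to distinguish $\ut$ from $u$ by this method. The same inequality shows that $m_1+m_2\leq2u(K)$, which is why Theorem~\ref{thm:twobridge} requires another invariant.
\end{remark}

\section{Arbitrarily large gaps}

We recall the equivariant connected sum~\cite{Sakuma}. Given two strongly invertible knots, remove from each $3$-sphere a small invariant ball centered at a point where the knot meets the axis. Glue the complements equivariantly, matching the knots and matching half-axes with the same label. The image of the gluing sphere meets each quotient knot in two points. Hence
\[
   q_i(K\mathbin{\#}K')=q_i(K)\mathbin{\#}q_i(K'),
   \qquad i=1,2.
\]
Moves of types~A and~B take place away from the points where the knot meets the axis. They can therefore be performed on one summand while the other is carried along inside a small invariant ball.

Let $(K_k,\tau_k)$ be such a sum of $k$ copies of $(P_0,\tau)$.

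\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each summand has unknotting number one, so $u(K_k)\leq k$. Since $d_3(K_k)=k$, Lemma~\ref{lem:tangle} gives $u(K_k)=k$.

By Proposition~\ref{prop:upper}, each summand is unknotted by two moves of type~B. Treating the summands in turn, we get
\[
   \ut(K_k,\tau_k)\leq\ut_B(K_k,\tau_k)\leq2k.
\]
By Corollary~\ref{cor:block} and additivity, the quotient knots of $K_k$ satisfy $d_7(q_1)=k$ and $d_3(q_2)=k$. Proposition~\ref{prop:homological} now gives $\ut(K_k,\tau_k)\geq2k$.
\end{proof}

\begin{remark}
The trefoil is unknotted by one move of type~B, and its half-axes can be labeled so that $d_3(q_2)=1$. The same proof shows that a sum of $a$ copies of $P_0$ and $b$ such trefoils has $u=a+b$ and $\ut=2a+b$. So every pair of positive integers with $u\leq\ut\leq2u$ occurs.
\end{remark}

\section{A signature lower bound}

Signatures of the quotient have been used before to study strong inversions; see Alfieri and Boyle~\cite{AB}. They control moves of types~A and~B, each of which amounts to at most two crossing changes in the quotient. A move of type~C is different, because it can change the normalized resolution by any number of twists. We therefore begin with a combination of signatures that hardly notices twisting.

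Put $\omega=e^{2\pi i/3}$. For an oriented link $L$, define
\[
   f(L)=3\sigma_\omega(L)-2\sigma_{-1}(L).
\]
An oriented band move changes $f$ by at most $5$.

\begin{lemma}\label{lem:twist}
Let $L'$ be obtained from $L$ by inserting any number of full twists in two adjacent strands. Then $|f(L')-f(L)|$ is at most $10$ if the strands have opposite directions, and at most $13$ if they have the same direction.
\end{lemma}

\begin{proof}
Suppose that the directions are opposite. A band joining the two strands at one end of the twist region is compatible with the orientations, and after this band move the twists can be undone. So $L$ and $L'$ are each one band move from a common link.

Suppose that the directions agree and that $m\neq0$ full twists are inserted. As in~\cite{GG}, two oriented band moves turn the split union of $L$ and the torus link $T=T(2,2m)$ into $L'$. It suffices to show that $|f(T)|\leq3$, and by mirroring we may assume that $m>0$. The link $T$ has a Seifert matrix of size $2m-1$ with $-1$ on the diagonal, $1$ just above it, and $0$ elsewhere. At $-1$ the associated form is negative definite, so $\sigma_{-1}(T)=-(2m-1)$. At $\omega$ it is tridiagonal, with diagonal entries $-3$ and off-diagonal entries of modulus $\sqrt3$. Its eigenvalues are
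\[
   -3-2\sqrt3\cos\frac{j\pi}{2m},
   \qquad 1\leq j\leq2m-1.
\]
They are negative for $j<5m/3$ and positive for $j>5m/3$. Counting gives $\sigma_\omega(T)=-4m/3-\delta$ with $|\delta|\leq1/3$. Therefore $f(T)=-2-3\delta$, which has absolute value at most $3$.
\end{proof}

Let $L=J\cup O$ be a two-component link. Orient $J$, and write $L^+$ and $L^-$ for the oriented links given by the two orientations of $O$. Define
\[
   F(L)=3\sigma_\omega(J)-4\sigma_{-1}(J)+f(L^+)+f(L^-).
\]
This does not depend on the orientation of $J$.

\begin{corollary}\label{cor:F}
Inserting any number of full twists between a strand of $J$ and an adjacent strand of $O$ changes $F$ by at most $23$. Changing a crossing of $J$ with itself changes $F$ by at most $34$.
\end{corollary}

\begin{proof}
The twisting preserves the knot type of $J$. The two strands have the same direction in one of $L^\pm$ and opposite directions in the other, so Lemma~\ref{lem:twist} gives the bound $13+10$. A crossing change alters each signature by at most $2$, which gives the bound $2(3+4+5+5)$.
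\end{proof}

A move of type~C may have either half-axis as its short one. We must therefore compare resolutions along $h_1$ with resolutions along $h_2$. The remaining terms of $F$ were chosen to make this possible. Fix an orientation of $\bar K$, and orient the component $J$ of every resolution accordingly.

\begin{lemma}\label{lem:slide}
The $0$-surgeries on the two normalized resolutions of $(K,\tau)$ are related by an orientation-preserving diffeomorphism that preserves the homology class of the meridian of $J$.
\end{lemma}

\begin{proof}
Let $J_1\cup O$ be the normalized resolution along $h_1$, and let $h_1'\subset\partial N$ be the arc used to form it. Complete $h_1'$ to a preferred longitude of $O$ by an arc $h_2'\subset\partial N$ running monotonically along $h_2$. This is possible because $h_2'$ may twist about $O$ any number of times. The arc $h_2'$ defines a resolution $J_2\cup O$ along $h_2$. The cycles $J_1$ and $J_2$ differ by the preferred longitude, so $\lk(J_2,O)=\lk(J_1,O)=0$.

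After $0$-surgery on $O$, the longitude $h_1'\cup h_2'$ bounds a disk in the new solid torus. Pushing $h_1'$ across this disk is an isotopy from $J_1$ to $J_2$, and it carries meridian to meridian. This isotopy is a handle slide of $J_1$ over $O$. Both framings and the linking number are zero, so the resulting framing of $J_2$ is also zero~\cite[Section~5.1]{GS}.
\end{proof}

Write $M$ for this $3$-manifold and $\mu\in H_1(M)\cong\Z^2$ for the class of the meridian of $J$. For a prime $p$, there are exactly $p$ homomorphisms $\chi\colon H_1(M)\to\Z/p$ with $\chi(\mu)=1$. Define
\[
   S_p(K,\tau)=\sum_{\chi(\mu)=1}\sigma(M,\chi),
   \qquad
   \Phi(K,\tau)=3S_3(K,\tau)-4S_2(K,\tau).
\]
By Lemma~\ref{lem:slide}, either half-axis may be used to compute these numbers.

\begin{lemma}\label{lem:compare}
Let $L$ be a resolution of $(K,\tau)$ along either half-axis. Then
\[
   |\Phi(K,\tau)-F(L)|\leq30.
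\]
If $L$ is normalized, the difference is at most $7$.
\end{lemma}

\begin{proof}
Assume first that $L=J\cup O$ is normalized. The characters in $S_p$ are determined by their values on the meridian of $O$. Let $\chi_p$ be the one that vanishes there. For $p=3$, the other two have the values $\pm1$. By Theorem~\ref{thm:CG}(2) they contribute $\sigma_\omega(L^+)$ and $\sigma_\omega(L^-)$. For $p=2$ there is one other character. The same theorem, applied with each orientation of $O$, shows that it contributes $\sigma_{-1}(L^+)=\sigma_{-1}(L^-)$. Hence
\[
   \Phi(K,\tau)=3\sigma(M,\chi_3)-4\sigma(M,\chi_2)+f(L^+)+f(L^-).
\]

Let $M'$ be $0$-surgery on $J$. Attaching a $0$-framed $2$-handle along $O$ gives a cobordism $W$ from $M'$ to $M$. Since $O$ is null-homologous in $M'$ and $\chi_p$ vanishes on its meridian, $\chi_p$ extends over $W$. The ordinary intersection form of $W$ is zero. The twisted form has rank at most one, because it factors through the one-dimensional twisted homology of the pair $(W,M')$. The two parts of Theorem~\ref{thm:CG} now give
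\[
   |\sigma(M,\chi_3)-\sigma_\omega(J)|\leq1,
   \qquad
   |\sigma(M,\chi_2)-\sigma_{-1}(J)|\leq1.
\]
Thus $|\Phi(K,\tau)-F(L)|\leq3+4$.

An arbitrary resolution differs from a normalized one by full twists between $J$ and $O$ in one twist region. By Corollary~\ref{cor:F}, this adds at most $23$ to the error.
\end{proof}

\begin{proposition}\label{prop:signature}
Every strongly invertible knot satisfies
\[
   \ut(K,\tau)\geq\frac{|\Phi(K,\tau)|}{60}.
\]
\end{proposition}

\begin{proof}
For the unknot, the normalized resolutions are unlinks. Then $M$ bounds a boundary connected sum of two copies of $S^1\times B^3$, over which every character extends. This $4$-manifold has no second homology, twisted or untwisted, so $\Phi=0$. It remains to show that each move changes $\Phi$ by at most $60$. We use Lemma~\ref{lem:moves}, Corollary~\ref{cor:F} and Lemma~\ref{lem:compare}.

A move of type~A changes a normalized resolution by one crossing change of $J$ with itself. The result is again normalized, so $\Phi$ changes by at most $7+34+7$.

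For a move of type~B at a point of $h_j$, take the normalized resolution along the other half-axis. The move inserts two full twists between $J$ and $O$, and the result is a resolution of the new knot. So $\Phi$ changes by at most $7+23+30$.

For a move of type~C, resolve along the short half-axis. Before and after the move, the two rays and the axis lie in one plane inside the ball. In both cases choose the arc on $\partial N$ that passes in front of this plane. Each resolution then meets the ball in the axis and one strand crossing in front of it. The two resolutions are isotopic, so $\Phi$ changes by at most $30+30$.
\end{proof}

\section{An infinite family with unknotting number one}

By Lemma~\ref{lem:quotient}, the value of $\Phi$ on $P_n$ is determined up to a bounded error by two signatures of one two-bridge knot. We compute them first.

\begin{lemma}\label{lem:definite}
Let $J$ be the two-bridge knot with fraction $x_n$. Then
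\[
   \sigma_\omega(J)=\sigma_{-1}(J)=\pm(2n+2).
\]
\end{lemma}

\begin{proof}
The mirror image of $J$ has fraction $y_n=x_n/(x_n-1)$. From $x_0=3$ and $x_n=(5x_{n-1}+2)/(2x_{n-1}+1)$ we obtain
\[
   y_0=2-\frac12,
   \qquad
   y_n=\frac{5x_{n-1}+2}{3x_{n-1}+1}=2-\cfrac{1}{4-\cfrac{1}{y_{n-1}}}.
\]
So $y_n$ has the subtractive continued fraction with even entries $2e_1,\dots,2e_{2n+2}$, where
\[
   (e_1,\dots,e_{2n+2})=(1,2,\,1,2,\,\dots,\,1,2,\,1,1).
\]
Such an expansion exhibits the knot as the boundary of a linear plumbing of twisted annuli~\cite[Chapter~12]{BZ}. Up to mirroring, it has a Seifert matrix with diagonal entries $e_j$, entries $1$ just above the diagonal, and zeros elsewhere.

It suffices to show that the forms at $-1$ and at $\omega$ are both positive definite. Both are tridiagonal. At $-1$, the diagonal entries are $4e_j\geq4$ and the off-diagonal entries are $2$, so the form is positive definite. At $\omega$, the diagonal entries are $3e_j$ and the off-diagonal entries have modulus $\sqrt3$. The pivots in Gaussian elimination are therefore
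\[
   \pi_1=3,
   \qquad
   \pi_{j+1}=3e_{j+1}-\frac{3}{\pi_j}.
\]
If $j\leq n$ and $\pi_{2j-1}\geq2$, then $\pi_{2j}\geq9/2$ and $\pi_{2j+1}\geq7/3$. By induction the first $2n+1$ pivots are at least $2$. The last one is then at least $3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twobridge}]
Proposition~\ref{prop:upper} gives $u(P_n)=1$ and $\ut(P_n,\tau)\leq2n+2$.

For the lower bound, let $L=J\cup O$ be the resolution of Lemma~\ref{lem:quotient}. Since $O$ is a meridian of $J$, the links $L^+$ and $L^-$ are the connected sums of $J$ with the two oriented Hopf links. These Hopf links are mirror images, so their signatures cancel and $f(L^+)+f(L^-)=2f(J)$. By Lemma~\ref{lem:definite},
\[
   F(L)=9\sigma_\omega(J)-8\sigma_{-1}(J)=\pm(2n+2).
\]
Lemma~\ref{lem:compare} gives $|\Phi(P_n,\tau)|\geq2n-28$. By Proposition~\ref{prop:signature},
\[
   \ut(P_n,\tau)\geq\frac{2n-28}{60}=\frac{n-14}{30}.
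   \qedhere
\]
\end{proof}

\begin{remark}
The alternating knot $P_n$ has $8n+7$ crossings, so $\ut(P_n,\tau)$ grows linearly with the crossing number. We have not optimized the constants, and we do not determine $\ut(P_n,\tau)$ for $n\geq1$. The lower bound concerns the specified inversion $\tau$; it says nothing about other strong inversions of $P_n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
A.~Alfieri and K.~Boyle, \emph{Strongly invertible knots, invariant surfaces, and the Atiyah--Singer signature theorem}, Michigan Math. J. \textbf{74} (2024).

\bibitem{BC}
K.~Boyle and W.~Chen, \emph{Equivariant unknotting numbers of strongly invertible knots}, arXiv:2412.09797.

\bibitem{BI}
K.~Boyle and A.~Issa, \emph{Equivariant $4$-genera of strongly invertible and periodic knots}, J. Topol. \textbf{15} (2022), 1635--1674.

\bibitem{BZ}
G.~Burde and H.~Zieschang, \emph{Knots}, 2nd ed., de Gruyter Stud. Math. 5, de Gruyter, Berlin, 2003.

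\bibitem{CG}
A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part~2, Amer. Math. Soc., 1978, 39--53.

\bibitem{Framba}
G.~Framba, \emph{Equivariant grid homology for strongly invertible knots}, arXiv:2607.04477.

\bibitem{GG}
J.-M. Gambaudo and \'E.~Ghys, \emph{Braids and signatures}, Bull. Soc. Math. France \textbf{133} (2005), 541--579.

\bibitem{GS}
R.~E. Gompf and A.~I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{GY}
Q.~Guo and C.~Yan, \emph{Unbounded gaps between ordinary and equivariant Dehn surgery numbers}, arXiv:2608.03886.

\bibitem{KM}
T.~Kanenobu and H.~Murakami, \emph{Two-bridge knots with unknotting number one}, Proc. Amer. Math. Soc. \textbf{98} (1986), 499--502.

\bibitem{Kim}
K.~Kim, \emph{Equivariant unknotting number and involutive Khovanov homology}, arXiv:2604.08981.

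\bibitem{Marumoto}
Y.~Marumoto, \emph{Relations between some conjectures in knot theory}, Math. Sem. Notes Kobe Univ. \textbf{5} (1977), 377--388.

\bibitem{Sakuma}
M.~Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, Tokyo, 1986, 176--196.

\bibitem{Tristram}
A.~G. Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 251--264.

\bibitem{Wendt}
H.~Wendt, \emph{Die gordische Aufl\"osung von Knoten}, Math. Z. \textbf{42} (1937), 680--696.

\bibitem{Xiao}
Y.~Xiao, \emph{Real link Floer homology}, arXiv:2604.21240.

\end{thebibliography}

\end{document}
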